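\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hh}{\mathrm h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[Persistently driven line-tied magnetic fields]{Uniform regularity of line-tied magnetic fields under persistent footpoint driving in 3D viscous non-resistive MHD}
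\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional viscous, non-resistive MHD equations between two plates whose motion drags the footpoints of the magnetic field for all time. Whether such driving must create current sheets is the time-dependent form of Parker's problem. Since nothing decays, the known energy methods for this system do not apply. We prove that, near any equilibrium satisfying the strict energy principle, every smooth driving with uniformly small footpoint displacement produces a global solution all of whose derivatives are bounded uniformly in time. When one plate is at rest, smallness of the displacement is also necessary for the solution to stay near the equilibrium. Solutions with the same topology approach a single bounded trajectory faster than any power of time, and this trajectory is periodic when the driving is, whatever the period. We also justify the quasi-static approximation for slow displacements of finite size along a branch of stable equilibria.
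\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\T^2\times(0,1)$ with $\T^2=\R^2/\mathbb Z^2$. Its boundary $\Gamma$ consists of the plates $\Gamma_0=\{x_3=0\}$ and $\Gamma_1=\{x_3=1\}$. We consider the boundary-driven problem for incompressible magnetohydrodynamics (MHD) without resistivity:
\begin{subequations}\label{mhd}
\begin{align}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=B\cdot\nabla B+f,\label{mhd1}\\
B_t+u\cdot\nabla B&=B\cdot\nabla u,\label{mhd2}\\
\dv u=\dv B&=0,\label{mhd3}\\
u|_\Gamma&=v,\label{mhd4}\\
(u,B)|_{t=0}&=(u_0,B_0).\label{mhd5}
\end{align}
\end{subequations}
Here $u$ is the velocity, $B$ the magnetic field, $p$ the total pressure and $\nu>0$ the viscosity. The body force $f$ and the horizontal boundary velocity $v$ are given. Field lines crossing $\Gamma$ are tied to the plates, and their footpoints follow the flow $\Phi_t:\Gamma\to\Gamma$ defined by
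\[
\p_t\Phi_t=v(t,\Phi_t),\qquad \Phi_0=\id .
\]
We ask whether the current $\nabla\times B$ stays bounded when the driving never stops.

We show that it does, together with all its derivatives, if the field starts near a stable equilibrium and the displacement $\Phi_t-\id$ and the force stay small. The dependence of the driving on time is otherwise arbitrary.

The question comes from the theory of coronal heating. Parker \cite{Parker} argued that displacing the footpoints of a line-tied field will in general force it to develop tangential discontinuities, even for small displacements. Van Ballegooijen \cite{vB1,vB2} argued instead for smooth quasi-static evolution, in which random footpoint motions produce a cascade to small scales. Equations for quasi-static evolution in full MHD were derived formally by Huang, Bhattacharjee and Zweibel \cite{HBZ}. The review \cite{PH} describes the debate, which rests mostly on formal expansions and computation.

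The rigorous theory of \eqref{mhd1}--\eqref{mhd3} near a background field is mainly concerned with undriven flow. Global small solutions near a constant field in the whole space were obtained by Lin, Xu and Zhang \cite{LXZ} and by Xu and Zhang \cite{XZ}; Deng and Zhang \cite{DZ} proved decay rates by a Nash--Moser argument. The closest result to ours is that of Tan and Wang \cite{TW}. They proved almost exponential relaxation to a constant transversal field between plates at rest, using the two-tier energy method of Guo and Tice \cite{GT}. Related results concern the inhibition of instabilities \cite{JJ,Wang} and magneto-micropolar fluids \cite{FHWZ,Zhao}. A sheared background field in two dimensions is treated in \cite{CHZ}. In the two-tier method the highest energy is controlled because a lower norm of the solution decays at an integrable rate. Under persistent driving no norm decays.

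Much less is known about forced solutions. With resistivity, stable time-periodic solutions exist for small boundary data \cite{KNPR}. Without resistivity, Ciampa, Montalto and Terracina \cite{CMT} constructed large traveling waves on $\T^2$, for traveling-wave forces and for most values of the wave velocity. We know of no earlier global regularity theorem for \eqref{mhd} with general non-decaying driving, even for periodic driving of a uniform field.

\subsection{Reformulation}\label{sec:reform}
Write $y=(y_\hh,y_3)$. Let $b$ be a smooth divergence-free field on $\bar\Omega$ with $b_3>0$. The integral curve of $b$ starting at $(y_\hh,0)$ reaches $\Gamma_1$ at a time $\tau_b(y_\hh)$. Let $Z_b(y)$ be the point it occupies at time $y_3\tau_b(y_\hh)$. Then $Z_b$ is a diffeomorphism of $\bar\Omega$ preserving each plate, and
\begin{equation}\label{Zb}
b\circ Z_b=m_b\,\p_3Z_b,\qquad m_b:=1/\tau_b,\qquad J_b:=\det\nabla Z_b=\tau_b(y_\hh)\,b_3(y_\hh,0).
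\end{equation}
The last identity holds because the flow of $b$ preserves volume. Thus $m_b$ and $J_b$ depend only on $y_\hh$, and $\int_\Omega J_b=1$. By ODE theory, $b\mapsto(Z_b,m_b,J_b)$ is locally Lipschitz from $C^{k+2}$ to $C^k$.

Given a smooth solution of \eqref{mhd}, let $X_t=u(t,X)$ and $X(0)=Z_{B_0}$. Put $q=p(t,X)$, $m=m_{B_0}$ and $J=J_{B_0}$. Equation \eqref{mhd2} gives $B(t,X)=m\p_3X$, so
\begin{subequations}\label{lag}
\begin{align}
X_{tt}-m^2\p_3^2X-\nu\Delta_XX_t+\nabla_Xq-f(t,X)&=0,\label{lag1}\\
\det\nabla X-J&=0,\label{lag2}\\
X|_\Gamma&=X_\Gamma ,\label{lag3}
\end{align}
\end{subequations}
where $X_\Gamma=\Phi_t\circ Z_{B_0}$, $(\nabla X)_{ij}=\p_jX_i$, $\nabla_X=(\nabla X)^{-\mathsf T}\nabla$ and $\Delta_X=\nabla_X\cdot\nabla_X$. Conversely, if a family of diffeomorphisms $X$ solves \eqref{lag}, then
\begin{equation}\label{back}
u=X_t\circ X^{-1},\qquad B=(m\p_3X)\circ X^{-1},\qquad p=q\circ X^{-1}
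\end{equation}
solve \eqref{mhd1}--\eqref{mhd3}. Indeed, $J_t=0$ gives $\dv u=0$, and $\p_3(mJ)=0$ gives $\dv B=0$.

\subsection{Linearization}\label{sec:lin}
Let $(X,q)$ be any smooth pair with $X(t)$ a diffeomorphism; it need not solve \eqref{lag}. We write its variations in the form
\begin{equation}\label{good}
\delta X=P\zeta,\qquad \delta q=\rho+J^{-1}\zeta\cdot\nabla q,\qquad P:=J^{-1}\nabla X .
\end{equation}
These are good unknowns in the sense of Alinhac \cite{Alinhac}, and $\zeta$ is the pull-back of the displacement field of Frieman and Rotenberg \cite{FR}. For any function $\psi$,
\[
\delta(\nabla_X\psi)=\nabla_X(\delta\psi-\delta X\cdot\nabla_X\psi)+(\delta X\cdot\nabla_X)\nabla_X\psi ,
\]
and the same formula holds with $\Delta_X$ in place of the outer operator $\nabla_X$. Moreover $\delta X\cdot\nabla_X=J^{-1}\zeta\cdot\nabla$, and therefore $\delta X_t-\delta X\cdot\nabla_XX_t=P\zeta_t$. It follows that $(\nabla X)^{\mathsf T}$ times the variation of the left side of \eqref{lag1} equals $\cL\zeta+\nabla\rho$, where
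\begin{equation}\label{defL}
\cL\zeta=JP^{\mathsf T}\Big[(P\zeta)_{tt}-m^2\p_3^2(P\zeta)-\nu\Delta_X(P\zeta_t)
+J^{-1}(\zeta\cdot\nabla)\big(\nabla_Xq-\nu\Delta_XX_t-f(t,X)\big)\Big].
\end{equation}
By the Piola identity,
\begin{equation}\label{deltadet}
\delta(\det\nabla X)=\dv\zeta+\dv\big(J^{-1}(\det\nabla X-J)\,\zeta\big).
\end{equation}
With summation over $i,j$, we can write $\cL\zeta=M\zeta_{tt}+A\zeta_t+K\zeta$, where
\begin{equation}\label{structure}
A=-Mg^{ij}\p_i\p_j+A^i\p_i+A^0,\qquad K=-m^2M\p_3^2+K^1\p_3+K^0 .
\end{equation}
Here $M=JP^{\mathsf T}P$ and $g=\nu(\nabla X)^{-1}(\nabla X)^{-\mathsf T}$ are positive definite, and $A^i,A^0,K^1,K^0$ are matrices. It is essential that $K$ contains no horizontal derivative.

The difficulty can be seen at $B=e_3$, where $\cL=\p_t^2-\nu\Delta\p_t-\p_3^2$. A displacement with horizontal wave number $k\gg1$ and vertical wave number of order one relaxes at a rate of order $k^{-2}$. So there is no spectral gap, and a bounded force is inverted only with a loss of derivatives. Also, the dissipation controls $\nabla\zeta_t$ and $\p_3\zeta$ but not $\nabla\zeta$. A term such as $\int a\,\nabla\zeta_t:\nabla\zeta$, with $a$ small but not decaying in time, therefore cannot be absorbed directly.

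Section \ref{sec:results} states the results and outlines the method. Section \ref{sec:prelim} proves an anisotropic estimate for the Stokes system. Sections \ref{sec:tan} and \ref{sec:vert} estimate the tangential and the vertical derivatives for the linearized system, and Section \ref{sec:inv} inverts it on bounded functions of time. The nonlinear problem is solved in Section \ref{sec:final}.

\section{Results and Ideas}\label{sec:results}

We write $|\cdot|_s$ for the $C^s$ norm of a function in all its variables, including time, over its whole domain. We write $|\cdot|_{s,I}$ when time is restricted to an interval $I$. The class $C_b^\infty$ consists of the functions for which every $|\cdot|_s$ is finite. The norm of $H^k(\Omega)$ is $\|\cdot\|_k$, the inner product of $L^2(\Omega)$ is $\ip\cdot\cdot$, and
\[
V=\{\xi\in H_0^1(\Omega;\R^3):\dv\xi=0\}.
\]
Differences of maps into $\T^2\times[0,1]$, such as $\Phi_t-\id$, are taken between continuous lifts.

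An \emph{equilibrium} is a field $B_*\in C^\infty(\bar\Omega)$ with $\dv B_*=0$, $B_{*,3}>0$ on $\bar\Omega$, and $B_*\cdot\nabla B_*=\nabla p_*$ for some $p_*$ of mean zero. It is \emph{strictly stable} if there is $c_*>0$ such that
\begin{equation}\label{stable}
\int_\Omega\Big(|B_*\cdot\nabla\xi|^2+\xi\cdot(\nabla^2p_*)\xi\Big)\,dx\ \ge\ c_*\int_\Omega|B_*\cdot\nabla\xi|^2\,dx\qquad\text{for all }\xi\in V .
\end{equation}
This is the strict form of the energy principle \cite{BFKK,FR}. For a diffeomorphism $\varphi$ put $\varphi_\#b=(b\cdot\nabla\varphi)\circ\varphi^{-1}$. Two fields are \emph{equivalent} if one is the image of the other under a volume-preserving $\varphi$ with $\varphi|_\Gamma=\id$.

The formal time derivatives at $t=0$ are defined recursively by
\begin{equation}\label{jets}
\begin{aligned}
u_{j+1}+\nabla p_j&=\nu\Delta u_j+\p_t^jf(0)+\sum_{i\le j}\binom ji(B_i\cdot\nabla B_{j-i}-u_i\cdot\nabla u_{j-i}),\\
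B_{j+1}&=\sum_{i\le j}\binom ji(B_i\cdot\nabla u_{j-i}-u_i\cdot\nabla B_{j-i}),
\end{aligned}
\end{equation}
with $\dv u_{j+1}=0$, $u_{j+1}\cdot e_3|_\Gamma=0$ and $\int_\Omega p_j=0$. Smooth data are \emph{compatible} if $\dv u_0=\dv B_0=0$ and $u_j|_\Gamma=\p_t^jv(0)$ for all $j\ge0$. This is necessary for a smooth solution. It holds, for example, if $(u_0,B_0)=(0,B_*)$ and $v,f$ vanish to infinite order at $t=0$.

\begin{theorem}[Persistent driving]\label{thm1}
Let $\nu>0$, let $B_*$ be a strictly stable equilibrium, and let $s\ge2$ be an integer. There are $k_0\in\mathbb N$ and $\varepsilon_0,C>0$ with the following property. Let $(u_0,B_0,v,f)$ be smooth compatible data such that $\Phi-\id$ and $f$ are in $C_b^\infty$ on $t\ge0$, and suppose
\[
\varepsilon:=|u_0|_{k_0}+|B_0-B_*|_{k_0}+|\Phi-\id|_{k_0}+|f|_{k_0}\le\varepsilon_0 .
\]
Then \eqref{mhd} has a unique smooth solution for all $t\ge0$. It satisfies
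\[
(u,B)\in C_b^\infty([0,\infty)\times\bar\Omega),\qquad |u|_s+|B-B_*|_s\le C\varepsilon .
\]
\end{theorem}

\begin{theorem}[Attracting and periodic solutions]\label{thm2}
The constants in Theorem \ref{thm1} can be chosen so that the following also holds. Let $v,f$ be given for all $t\in\R$, with $\Phi-\id$ and $f$ in $C_b^\infty$. Let $B_0$ be smooth and divergence-free, and suppose
$\varepsilon:=|B_0-B_*|_{k_0}+|\Phi-\id|_{k_0}+|f|_{k_0}\le\varepsilon_0$.
Then \eqref{mhd1}--\eqref{mhd4} has a solution $(u^\sharp,B^\sharp)\in C_b^\infty(\R\times\bar\Omega)$ such that:
\begin{enumerate}
\item[(i)] $B^\sharp(0)$ is equivalent to $B_0$, and $|u^\sharp|_s+|B^\sharp-B_*|_s\le C\varepsilon$.
\item[(ii)] If $\Phi$ and $f$ are $T$-periodic in time for some $T>0$, then so is $(u^\sharp,B^\sharp)$.
\item[(iii)] Every solution $(u,B)$ given by Theorem \ref{thm1}, with the same $v,f$ for $t\ge0$ and with initial field equivalent to $B_0$, satisfies
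\[
\sup_{t\ge0}\,(1+t)^\mu\,\|(u-u^\sharp,B-B^\sharp)(t)\|_{C^k(\bar\Omega)}<\infty\qquad\text{for all }k,\mu\ge0 .
\]
\end{enumerate}
\end{theorem}

The displacement need not be small if its large part is slow. A \emph{stable branch} is a family $B_\sigma=(\varphi_\sigma)_\#B_*$, $\sigma\in[0,1]$, of strictly stable equilibria with a common constant $c_*$. Here $\varphi_\sigma$ is a smooth family of volume-preserving diffeomorphisms of $\bar\Omega$ with $\varphi_0=\id$. In formulas, a subscript $\sigma$ always refers to the branch.

\begin{theorem}[Quasi-static evolution]\label{thm3}
Fix $\nu>0$, a stable branch and an integer $s\ge2$. There are $k_0\in\mathbb N$ and $\varepsilon_0,C>0$ with the following property. Let $\sigma:\R\to[0,1]$ be nondecreasing, with $\sigma=0$ for $t\le0$ and $\dot\sigma\in C_b^\infty$. Let $(u_0,B_0,v,f)$ be smooth compatible data such that $\Phi_t-\varphi_{\sigma(t)}|_\Gamma$ and $f$ are in $C_b^\infty$ on $t\ge0$, and suppose
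\[
\varepsilon:=|u_0|_{k_0}+|B_0-B_*|_{k_0}+\big|\Phi-\varphi_{\sigma(\cdot)}|_\Gamma\big|_{k_0}+|f|_{k_0}+|\dot\sigma|_{k_0}\le\varepsilon_0 .
\]
Then \eqref{mhd} has a unique smooth solution for all $t\ge0$. It belongs to $C_b^\infty$ and satisfies $|u|_s+|B-B_{\sigma(\cdot)}|_s\le C\varepsilon$.
\end{theorem}

\begin{remark}
Every field $B_*=(\beta_1(x_2),0,\beta_3(x_2))$ with $\beta_3>0$ is a strictly stable equilibrium, since $p_*=0$. This includes the uniform field and fields with arbitrarily large current. For any smooth periodic $\gamma$, the maps $\varphi_\sigma(x)=x+\sigma\gamma(x_2)x_3e_1$ generate a stable branch. So Theorem \ref{thm3} allows arbitrarily large slow shear, combined with small three-dimensional agitation that lasts forever.
\end{remark}

\begin{remark}\label{rem:nec}
The hypothesis on $\Phi$ is necessary when the lower plate is at rest. Suppose $v=0$ on $\Gamma_0$, and consider any smooth solution with $B_3>0$. The curve $y_3\mapsto X(t,y_\hh,y_3)$ is then the field line from $(y_\hh,0)$ to $\Gamma_1$, so $X(t)=Z_{B(t)}$. Hence
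\[
\Phi_t=Z_{B(t)}\circ Z_{B_0}^{-1}\qquad\text{on }\Gamma_1 .
\]
If $|u|_{k+2}+|B-B_*|_{k+2}$ is small, then so is $|\Phi-\id|_k$. If the solution is $T$-periodic, then $\Phi_T=\id$. Smallness of $v$ alone is not enough. For $v=\varepsilon\sin(2\pi x_2)e_1$ on $\Gamma_1$ the gradient of $\Phi_t$ grows linearly, so $B$ cannot remain bounded in $C^1$ with $\inf B_3>0$.
\end{remark}

\begin{remark}
In Theorem \ref{thm2}(ii) there is no restriction on the period. If $v=0$ and $f=0$, every $T$ is a period, and the proof shows that the attracting solution is a smooth equilibrium at rest. The theorems say nothing about unbounded braiding, as in the cascade of \cite{vB2}, or about what happens after a branch loses stability. We have not tried to optimize $k_0$.
\end{remark}

The proof has three ideas. The first is to measure forces in the space $Y=\p_3L^2(\Omega)$, which is dual to the dissipation $\|\p_3\zeta\|_0$. We show that the Stokes system gains two full derivatives in $Y$ (Lemma \ref{lem:stokes}). A change in the viscous coefficients then produces an error in $Y$, and such an error can be absorbed even though it does not decay. The obstacle is the boundary layer created by the pressure, because $\p_3$ does not commute with the Helmholtz projection. Feng, Hong, Wu and Zhao \cite[Lemma 3.2]{FHWZ} handle the harmonic part of a Helmholtz decomposition in a strip by trading its horizontal derivatives for a vertical one. We make the same trade for the biharmonic part of a Stokes flow. We use Hardy's inequality instead of a Fourier representation, so that curved field lines are allowed.

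The second idea is to apply the two-tier method of \cite{GT} only to the linearized system, and only to the response to a force acting during a unit time interval. That response does decay, although the background solution does not. Vertical derivatives are recovered from a damped ODE, as in \cite{TW,FHWZ}. Summing the responses inverts the linearized operator on bounded functions, with a fixed loss of derivatives.

The third idea is to solve \eqref{lag} on the whole time axis by a Nash--Moser iteration. Initial data are then imposed by giving them a suitable past.

\section{Preliminaries}\label{sec:prelim}

Theorem \ref{thm1} is the case $\sigma\equiv0$ of Theorem \ref{thm3}, so we work with a stable branch and a function $\sigma(t)$ throughout. The notation $a\ls b$ means $a\le Cb$, where $C$ depends only on $\nu$, on the branch, and on the indices of differentiation and decay involved. Put
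\[
Z^\sigma=\varphi_\sigma\circ Z_{B_*},\qquad m_*=m_{B_*},\qquad J_*=J_{B_*},\qquad Z_*(t)=Z^{\sigma(t)},\qquad q_*(t)=p_{\sigma(t)}\circ Z_*(t),
\]
where $p_\sigma$ is the pressure of $B_\sigma$. Then $B_\sigma\circ Z^\sigma=m_*\p_3Z^\sigma$ and $\det\nabla Z^\sigma=J_*$.

We use the standard interpolation, product and composition inequalities for the norms $|\cdot|_s$; see \cite{Hamilton}. We also use de Rham's theorem and the inequality $\|\rho\|_0\ls\|\nabla\rho\|_{-1}$ for $\rho$ of mean zero; see \cite{Temam}.

\subsection{An Anisotropic Negative Norm}
For a distribution $F$ and a smooth function $\psi$ on $\Omega$, define
\begin{gather*}
\|F\|_Y=\sup\{\ip F\phi:\ \phi\in C_c^\infty(\Omega),\ \|\p_3\phi\|_0\le1\},\\
\|\psi\|_{Y_2}^2=\|\psi\|_1^2+\sum_{i,j=1}^3\|\p_i\p_j\psi\|_Y^2 .
\end{gather*}
By the Riesz theorem, every $F$ with $\|F\|_Y<\infty$ can be written as $F=\p_3k$ with $\|k\|_0=\|F\|_Y$. Let $\mathsf d(y)=y_3(1-y_3)$. For $\phi$ vanishing on $\Gamma$, Hardy's inequality gives $\|\phi\|_0\le\|\phi/\mathsf d\|_0\ls\|\p_3\phi\|_0$. By duality,
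\begin{equation}\label{Yprop}
\|\p_3k\|_Y\le\|k\|_0,\qquad \|F\|_{-1}\ls\|F\|_Y\ls\|\mathsf dF\|_0,\qquad \|aF\|_Y\ls|a|_1\|F\|_Y .
\end{equation}

\subsection{The Frozen Operators}
For fixed $\sigma$, the time-independent pair $(Z^\sigma,p_\sigma\circ Z^\sigma)$ solves \eqref{lag1}--\eqref{lag2} with $f=0$, $m=m_*$ and $J=J_*$. Let $P_*,M_*,A_*,K_*$ be the objects of Section \ref{sec:lin} for this pair. They depend smoothly on $\sigma$, and at time $t$ we evaluate them at $\sigma(t)$.

\begin{lemma}\label{lem:coer}
The forms of $A_*$ and $K_*$ are symmetric on $V$, and for $\zeta\in V$,
\[
\ip{A_*\zeta}\zeta\gtrsim\|\zeta\|_1^2,\qquad \ip{K_*\zeta}\zeta\gtrsim\|\p_3\zeta\|_0^2 .
\]
\end{lemma}

\begin{proof}
Define $\xi_\zeta$ by $\xi_\zeta\circ Z^\sigma=P_*\zeta$. The Piola identity gives $(\dv\xi_\zeta)\circ Z^\sigma=J_*^{-1}\dv\zeta$, so $\xi_\zeta\in V$. We integrate by parts in \eqref{defL}, using that $m_*$ and $J_*$ do not depend on $y_3$, and change variables. This gives
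\begin{align*}
\ip{A_*\zeta}\phi&=\nu\int_\Omega\nabla\xi_\zeta:\nabla\xi_\phi\,dx,\\
\ip{K_*\zeta}\phi&=\int_\Omega\Big((B_\sigma\cdot\nabla\xi_\zeta)\cdot(B_\sigma\cdot\nabla\xi_\phi)+\xi_\phi\cdot(\nabla^2p_\sigma)\xi_\zeta\Big)\,dx .
\end{align*}
Symmetry and the first inequality follow. By \eqref{stable}, $\ip{K_*\zeta}\zeta\gtrsim\|\p_3(P_*\zeta)\|_0^2$. The Poincar\'e inequality in $y_3$ shows that the right side controls $\|P_*\zeta\|_0^2$, and hence $\|\p_3\zeta\|_0^2$.
\end{proof}

\subsection{The Stokes System in $Y$}

\begin{lemma}\label{lem:stokes}
Let $\psi\in V$ and $\rho$ be smooth on $\bar\Omega$, with $A_*\psi+\nabla\rho=F$. Then $\|\psi\|_{Y_2}\ls\|F\|_Y$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Testing with $\psi$ gives $\|\psi\|_1\ls\|F\|_Y$. Write $F=\p_3k$ with $\|k\|_0=\|F\|_Y$, and put $\xi=\xi_\psi$ and $\pi=\rho\circ(Z^\sigma)^{-1}$. Then
\[
(-\nu\Delta\xi+\nabla\pi)\circ Z^\sigma=(\nabla Z^\sigma)^{-\mathsf T}\p_3k .
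\]
Since $m_*\p_3$ corresponds to $B_\sigma\cdot\nabla$, this reads
\[
-\nu\Delta\xi+\nabla\pi=B_\sigma\cdot\nabla k_1+k_0,\qquad\dv\xi=0\qquad\text{in }\Omega,
\]
with $\|k_0\|_0+\|k_1\|_0\ls\|F\|_Y$.

{\bf Step 2.} Embed $\Omega$ in the torus $\T^2\times(\R/3\mathbb Z)$. Extend $B_\sigma$ to a smooth field $b$ on this torus, with bounds uniform in $\sigma$. Extend $k_1$ by zero, and extend $k_0$ by the constant for which $b\cdot\nabla k_1+k_0$ has mean zero. The $L^2$ bounds are preserved. With $\mathbb P$ the Helmholtz projection of the torus, let
\[
\tilde\xi=(-\nu\Delta)^{-1}\mathbb P\,(b\cdot\nabla k_1+k_0).
\]
Then $\|\tilde\xi\|_{H^1}\ls\|F\|_Y$. The operator $T=\p_i\p_j(-\nu\Delta)^{-1}\mathbb P$ is a pseudodifferential operator of order zero. Since $b\cdot\nabla$ is a scalar operator of order one, $[T,b\cdot\nabla]$ has order zero and is bounded on $L^2$. Therefore
\begin{equation}\label{interior}
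\p_i\p_j\tilde\xi=b\cdot\nabla(Tk_1)+\big([T,b\cdot\nabla]k_1+Tk_0\big),
\end{equation}
and both expressions in parentheses have $L^2$ norm $\ls\|F\|_Y$.

{\bf Step 3.} The difference $r=\xi-\tilde\xi$ solves the homogeneous Stokes system in $\Omega$. Its pressure is harmonic, so $\nabla r$ is biharmonic. The interior estimate for biharmonic functions gives
\[
\mathsf d(x)^2|\nabla^2r(x)|^2\ls\mathsf d(x)^{-3}\int_{|x'-x|<\mathsf d(x)/2}|\nabla r(x')|^2\,dx' .
\]
On this ball $\mathsf d(x')$ is comparable to $\mathsf d(x)$. Integrating in $x$ and using Fubini's theorem, we obtain
\begin{equation}\label{layer}
\|\mathsf d\,\nabla^2r\|_0\ls\|\nabla r\|_0\ls\|F\|_Y .
\end{equation}

{\bf Step 4.} Compose \eqref{interior} and $\nabla^2r$ with $Z^\sigma$. The operator $b\cdot\nabla$ becomes $\p_3(m_*\,\cdot\,)$, and $\mathsf d\circ Z^\sigma$ is comparable to $\mathsf d$. So \eqref{Yprop} and \eqref{layer} give $\|(\nabla^2\xi)\circ Z^\sigma\|_Y\ls\|F\|_Y$. By the chain rule, $\p_i\p_j\psi$ is a linear combination, with smooth coefficients, of $(\nabla^l\xi)\circ Z^\sigma$ for $l\le2$. The last inequality in \eqref{Yprop} finishes the proof.
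\end{proof}

\subsection{The Linear Problem}
Let $Q=\R\times\Omega$. In Sections \ref{sec:tan}--\ref{sec:inv} we study
\begin{equation}\label{lin}
M\zeta_{tt}+A\zeta_t+K\zeta+\nabla\rho=F,\qquad\dv\zeta=G,\qquad\zeta|_\Gamma=0,\qquad\int_\Omega\rho\,dy=0 .
\end{equation}
The operators have the form \eqref{structure}, with $M$ symmetric and with coefficients
\[
\cc=(M,g,m,A^i,A^0,K^1,K^0)\in C_b^\infty(\bar Q).
\]
Let $\cc_*(t)$ denote the coefficients of the frozen operators. We assume throughout that
\begin{equation}\label{small}
\delta:=|\cc-\cc_*|_2+|\dot\sigma|_1\le\delta_0,
\end{equation}
where $\delta_0$ is small and depends only on $\nu$ and the branch. Then $|\cc|_2$ is bounded above and below, and $|\cc_t|_1\ls\delta$. For smooth $\psi$ vanishing on $\Gamma$, \eqref{Yprop} gives
\begin{equation}\label{pert}
\begin{gathered}
\|(A-A_*)\psi\|_Y\ls\delta\|\psi\|_{Y_2},\qquad \|(A-A_*)\psi\|_{-1}+\|A_t\psi\|_{-1}\ls\delta\|\psi\|_1,\\
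\|(K-K_*)\psi\|_Y+\|K_t\psi\|_Y\ls\delta\|\p_3\psi\|_0,\qquad\|K\psi\|_Y\ls\|\p_3\psi\|_0 .
\end{gathered}
\end{equation}
We take $G=0$ until Proposition \ref{prop:inv}.

\section{Estimates on Temporal and Horizontal Derivatives}\label{sec:tan}

Define the dissipation
\[
\cD[\zeta]=\|\p_3\zeta\|_0^2+\|\zeta_t\|_{Y_2}^2+\|\zeta_{tt}\|_1^2 .
\]

\begin{lemma}\label{lem:basic}
There is a quadratic functional $\cE[\zeta]$, comparable to $\|\zeta\|_1^2+\|\zeta_t\|_0^2+\|\zeta_{tt}\|_0^2$, such that every smooth solution of \eqref{lin} with $G=0$ satisfies, for a fixed $c>0$,
\begin{gather}
\frac d{dt}\cE+c\,\cD\ls\|F\|_Y^2+\|F_t\|_{-1}^2,\label{basic}\\
\|\rho\|_0\ls\|F\|_Y+\cD^{1/2},\label{press}\\
\|\zeta_{tt}\|_0^2\ls\big(\|F\|_Y+\|\zeta_t\|_1+\|\p_3\zeta\|_0\big)\|\zeta_{tt}\|_1 .\label{acc}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{press} follows by estimating $\nabla\rho$ in $H^{-1}$. Inequality \eqref{acc} follows by testing the equation with $\zeta_{tt}$. To prove \eqref{basic}, put
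\[
\mathcal S=\|F\|_Y^2+\|F_t\|_{-1}^2,\qquad \mathcal N=\mathcal S^{1/2}\cD^{1/2}+\delta\cD+\dot\sigma\,(\|\zeta\|_1^2+\|\zeta_t\|_0^2).
\]

{\bf Step 1.} By \eqref{pert},
\begin{equation}\label{frozen}
M_*\zeta_{tt}+A_*\zeta_t+K_*\zeta+\nabla\rho=F+R,\qquad\|R\|_Y\ls\delta\cD^{1/2}.
\end{equation}
Test with $\zeta_t$ and with $\zeta$. In both cases the pressure drops out, and the right side contributes at most
\[
(\|F\|_Y+\|R\|_Y)\,(\|\p_3\zeta_t\|_0+\|\p_3\zeta\|_0)\ls\mathcal N .
\]
The time derivatives of $M_*,A_*,K_*$ carry a factor $\dot\sigma\ge0$. Lemma \ref{lem:coer} therefore yields
\begin{align}
\frac d{dt}\big(\ip{M_*\zeta_t}{\zeta_t}+\ip{K_*\zeta}\zeta\big)+c\|\zeta_t\|_1^2&\ls\mathcal N,\label{e1}\\
\frac d{dt}\big(\ip{A_*\zeta}\zeta+2\ip{M_*\zeta_t}\zeta\big)+c\|\p_3\zeta\|_0^2&\ls\|\zeta_t\|_0^2+\mathcal N .\label{e2}
\end{align}

{\bf Step 2.} Differentiate \eqref{lin} in time and test with $\zeta_{tt}$:
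\[
\frac12\frac d{dt}\ip{M\zeta_{tt}}{\zeta_{tt}}+\ip{A_*\zeta_{tt}}{\zeta_{tt}}
=\ip{F_t-\tfrac12M_t\zeta_{tt}-(A-A_*)\zeta_{tt}-A_t\zeta_t-K_t\zeta-K\zeta_t}{\zeta_{tt}} .
\]
We use \eqref{pert}, and Young's inequality for the last term, to get
\begin{equation}\label{e3}
\frac d{dt}\ip{M\zeta_{tt}}{\zeta_{tt}}+c\|\zeta_{tt}\|_1^2\ls\|\zeta_t\|_1^2+\mathcal N .
\end{equation}

{\bf Step 3.} Apply Lemma \ref{lem:stokes} to \eqref{frozen}, with $\psi=\zeta_t$. This gives
$\|\zeta_t\|_{Y_2}^2\ls\|\zeta_{tt}\|_0^2+\|\p_3\zeta\|_0^2+\mathcal S+\delta^2\cD$.
For small $\delta_0$ we conclude that
\begin{equation}\label{e4}
\cD\ls\|\zeta_t\|_1^2+\|\p_3\zeta\|_0^2+\|\zeta_{tt}\|_1^2+\mathcal S .
\end{equation}
Add \eqref{e2}, \eqref{e3} and a large fixed multiple of \eqref{e1}. The resulting functional $\tilde\cE$ is comparable to $\|\zeta\|_1^2+\|\zeta_t\|_0^2+\|\zeta_{tt}\|_0^2$. By \eqref{e4} it satisfies $\tilde\cE'+c\cD\ls\mathcal S+\mathcal N$. Young's inequality and the smallness of $\delta_0$ then give
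\[
\tilde\cE'+c\cD\le C\mathcal S+C_1\dot\sigma\tilde\cE .
\]
Since $0\le\sigma\le1$, the functional $\cE=e^{-C_1\sigma(t)}\tilde\cE$ has the required properties.
\end{proof}

Let $\bp^\alpha$ denote derivatives in $(t,y_1,y_2)$. For $F$ smooth and compactly supported in time, put
\[
c_i=|\cc|_{i+2},\qquad\Lambda_k=\sum_{j=0}^kc_{k-j}\|F\|_{H^{j+1}(Q)} .
\]
Interpolation gives $c_ic_j\ls c_0c_{i+j}\ls c_{i+j}$. Hence
\begin{equation}\label{Lam}
c_i\Lambda_j\ls\Lambda_{i+j},\qquad\text{and in particular}\qquad\Lambda_j\ls\Lambda_{j+1}.
\end{equation}

\begin{lemma}\label{lem:tan}
Let $F$ be smooth and compactly supported in time. Let $(\zeta,\rho)$ be a smooth solution of \eqref{lin} with $G=0$ that vanishes for large negative $t$. Then for every $k\ge0$,
\[
\sum_{|\alpha|\le k}\int_\R\Big(\cD[\bp^\alpha\zeta]+\|\bp^\alpha\rho\|_0^2\Big)\,dt\ls\Lambda_k^2 .
\]
\end{lemma}

\begin{proof}
We integrate over $(-\infty,T)$, where all integrals are finite. The constants do not depend on $T$. Put
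\[
N_k^2=\sum_{|\alpha|\le k}\int\cD[\bp^\alpha\zeta]\,dt,\qquad R_k=\|F\|_{H^{k+1}(Q)}+\sum_{j<k}c_{k-j}N_j .
\]

{\bf Step 1.} Let $|\alpha|=k$. The pair $\bp^\alpha(\zeta,\rho)$ solves \eqref{lin} with $G=0$ and with force
\[
F^\alpha=\bp^\alpha F-\sum_{0<\beta\le\alpha}\binom\alpha\beta\cL^{(\beta)}\bp^{\alpha-\beta}\zeta .
\]
Here $\cL^{(\beta)}$ is obtained by applying $\bp^\beta$ to the coefficients of $\cL$. By \eqref{structure} and \eqref{Yprop}, for $\psi$ vanishing on $\Gamma$,
\[
\|\cL^{(\beta)}\psi\|_Y+\big\|\p_t(\cL^{(\beta)}\psi)-(\bp^\beta M)\psi_{ttt}\big\|_{-1}\ls c_{|\beta|}\,\cD[\psi]^{1/2}.
\]
In particular
\begin{equation}\label{Falpha}
\int\|F^\alpha\|_Y^2\,dt\ls R_k^2 .
\end{equation}
It remains to treat the terms $(\bp^\beta M)\bp^{\alpha-\beta}\zeta_{ttt}$ in $F^\alpha_t$. If $|\beta|\ge2$, put $j=k-|\beta|+1<k$. The $L^2$ norm of the term in space and time is then $\ls|\cc|_{|\beta|}N_j\le c_{k-j}N_j$.

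{\bf Step 2.} If $|\beta|=1$, the term is bounded pointwise by $C|\psi_{tt}|$, where $\psi=\phi_t$ and $\phi=\bp^{\alpha-\beta}\zeta$. Here $\psi$ is a tangential derivative of $\zeta$ of order $k$, and $\phi$ is one of order $k-1$. We have
\[
\|\psi_t\|_1+\|\p_3\psi\|_0\le\|\phi_{tt}\|_1+\|\phi_t\|_1\ls\cD[\phi]^{1/2}.
\]
So \eqref{acc}, applied to $\psi$, and \eqref{Falpha} give
\[
\int\|\psi_{tt}\|_0^2\,dt\ls(R_k+N_{k-1})N_k\ls R_kN_k .
\]

{\bf Step 3.} We have shown that $\int\|F^\alpha_t\|_{-1}^2\,dt\ls R_k^2+R_kN_k$. Integrating \eqref{basic} gives $N_k^2\ls R_k^2+R_kN_k$, that is, $N_k\ls R_k$. By induction and \eqref{Lam}, $N_k\ls R_k\ls\Lambda_k$. The bound for the pressure follows from \eqref{press} and \eqref{Falpha}.
\end{proof}

\section{Estimates on Vertical Derivatives}\label{sec:vert}

Lemma \ref{lem:tan} controls all tangential derivatives of
\[
U=(\zeta,\ \p_3\zeta,\ \zeta_t,\ \nabla\zeta_t,\ \rho).
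\]
We now express $\p_3U$ through them. Let $\cR$ stand for any linear combination of the components of $F$, $U$ and $\bp U$ whose coefficients are smooth functions of $\cc$. Such a coefficient $a$ satisfies $|a|_i\ls c_i$. Put $\Theta=\p_3^2\zeta$. The constraint $\dv\zeta=0$ gives
\begin{equation}\label{v1}
\Theta_3=\cR,\qquad\p_t\Theta_3=\cR .
\end{equation}
By \eqref{structure}, the momentum equation reads
\[
-M(g^{33}\Theta_t+m^2\Theta)+e_3\p_3\rho=\cR .
\]
Its two horizontal components do not contain $\p_3\rho$, and the upper left $2\times2$ block of $M$ is uniformly positive definite. Using \eqref{v1} in these components, and then turning to the third component, we obtain
\begin{equation}\label{v2}
\p_t\Theta_\hh+\kappa\,\Theta_\hh=\cR,\qquad\p_3\rho=\cR,\qquad\kappa:=m^2/g^{33}\gtrsim1 .
\end{equation}
Every component of $\p_3U$ other than $\Theta_\hh$ and $\p_t\Theta_\hh$ is thus of the form $\cR$.

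\begin{lemma}\label{lem:vert}
Let $F$ be smooth and compactly supported in time, with $F=0$ for $t\le t_0$. Then \eqref{lin} with $G=0$ has a smooth solution vanishing for $t\le t_0$, and for all $n,s\ge0$,
\begin{equation}\label{high}
\|U\|_{H^n(Q)}\ls\Lambda_n,\qquad|(\zeta,\rho)|_s\ls\Lambda_{s+3}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. Existence.} Fix $T>t_0$; in this step the constants may depend on $T$ and $\cc$. The forms of $A$ and $K$ are bounded on $V$, and that of $A$ is coercive by Lemma \ref{lem:coer} and \eqref{pert}. Consider Galerkin approximations in $V$ with zero data at $t_0$. Test with $\zeta_t$, use $\|\zeta(t)\|_1^2\le C\int_{t_0}^t\|\zeta_t\|_1^2$, and apply Gronwall's inequality:
\[
\sup_{[t_0,T]}\|\zeta_t\|_0^2+\int_{t_0}^T\|\zeta_t\|_1^2\,dt\le C\int_{t_0}^T\|F\|_{-1}^2\,dt .
\]
All time derivatives of the approximations vanish at $t_0$, so the same argument bounds them successively. In the limit we get a weak solution that is smooth in time with values in $V$.

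Horizontal difference quotients preserve $V$. Those of $\zeta$ solve the same problem, with forces that are bounded in $H^{-1}$ together with their time derivatives. Iterating, every $\bp^\alpha\zeta$ is smooth in time with values in $V$. De Rham's theorem provides $\rho$, and every $\bp^\alpha\rho$ is smooth in time with values in $L^2$.

Hence every $\bp^\alpha U$ is square integrable on bounded time intervals, and \eqref{v1}--\eqref{v2} hold in distributions. In particular
\[
\Theta_\hh(t)=\int_{t_0}^t\exp\Big(-\int_\tau^t\kappa\Big)\cR(\tau)\,d\tau .
\]
Suppose all derivatives of $U$ containing at most $l$ vertical ones are square integrable on bounded time intervals. Then the same holds for $\cR$, hence for $\Theta_\hh$ and $\p_t\Theta_\hh$, hence for $\p_3U$. By induction the solution is smooth.

{\bf Step 2. Estimates.} We prove $\|\p^\gamma U\|_{L^2(Q)}\ls\Lambda_{|\gamma|}$ by induction on $n=|\gamma|$ and, for fixed $n$, on the number $l$ of vertical derivatives. The case $l=0$ is Lemma \ref{lem:tan}. Let $l\ge1$ and write $\p^\gamma=\p^\beta\p_3$.

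The derivatives of $U$ that occur in $\p^\beta\cR$ have order at most $n$ and contain at most $l-1$ vertical derivatives. The Leibniz rule, the induction hypothesis and \eqref{Lam} give
\[
\|\p^\beta\cR\|_{L^2(Q)}\ls\sum_{i\le n-1}c_i\Lambda_{n-i}\ls\Lambda_n .
\]
It remains to treat $\Theta_\hh$ and $\p_t\Theta_\hh$. By \eqref{v2},
\[
(\p_t+\kappa)\p^\beta\Theta_\hh=\p^\beta\cR-[\p^\beta,\kappa]\Theta_\hh .
\]
The commutator involves only derivatives of $U$ of order less than $n$. Its $L^2(Q)$ norm is therefore $\ls\sum_{1\le i\le n-1}c_i\Lambda_{n-i}\ls\Lambda_n$. Multiply by $\p^\beta\Theta_\hh$, integrate over $(-\infty,T)\times\Omega$, and use $\kappa\gtrsim1$. Letting $T\to\infty$ gives $\|\p^\beta\Theta_\hh\|_{L^2(Q)}\ls\Lambda_n$. The equation then gives the same bound for $\p^\beta\p_t\Theta_\hh$.

This proves the first inequality in \eqref{high}. The second is the Sobolev embedding in four dimensions.
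\end{proof}

\section{Decay and Inversion of the Linearized System}\label{sec:inv}

The dissipation does not control the part $\|\zeta\|_1^2$ of the energy. As in \cite{GT}, we close the gap by interpolating with a bounded higher norm.

\begin{lemma}\label{lem:decay}
Let $(\zeta,\rho)$ be a smooth solution of \eqref{lin} with $F=0$ and $G=0$ on $[t_0,t_1]$. Let $n\ge2$ and $L\ge|\zeta|_{n,[t_0,t_1]}$. Then
\[
\cE(t)\ls L^2(1+t-t_0)^{1-n}\qquad\text{for }t_0\le t\le t_1 .
\]
Consequently, a solution of the homogeneous problem on a half-line $(-\infty,T]$ that is bounded in $C^2$ vanishes identically.
\end{lemma}

\begin{proof}
We have $\|\zeta\|_1\ls\|\zeta\|_0^{1-1/n}\|\zeta\|_n^{1/n}$ and $\|\zeta\|_0^2\ls\cD$. The other terms of $\cE$ are bounded both by $C\cD$ and by $CL^2$. Hence $\cE\ls\cD^{1-1/n}L^{2/n}$, and \eqref{basic} becomes
\[
\cE'+cL^{-2/(n-1)}\cE^{n/(n-1)}\le0 .
\]
Since $\cE(t_0)\ls L^2$, integration gives the estimate. For the last assertion take $n=2$ and let $t_0\to-\infty$.
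\end{proof}

Put $I_j=[j-1,j+1]$ for $j\in\mathbb Z$.

\begin{proposition}\label{prop:inv}
Assume \eqref{small}. Let $H=(F,G)\in C_b^\infty(\bar Q)$, with $\int_\Omega G\,dy=0$ for all $t$. Then \eqref{lin} has a unique solution in $C_b^\infty(\bar Q)$. For all integers $s\ge0$, $\mu\ge2$ and $j$,
\begin{equation}\label{kernel}
|(\zeta,\rho)|_{s,I_j}\ls\sum_{i\in\mathbb Z}\frac{|H|_{s+4\mu+10,I_i}+|\cc|_{s+4\mu+8}\,|H|_{4,I_i}}{(1+|j-i|)^\mu}.
\end{equation}
In particular,
\begin{equation}\label{tame}
|(\zeta,\rho)|_s\ls|H|_{s+18}+|\cc|_{s+16}|H|_4 .
\end{equation}
Moreover, if $|\cc|_{16}\ls1$, every $C_b^\infty$ solution of \eqref{lin} on a half-line $I=(-\infty,T]$ satisfies
\begin{equation}\label{causal}
|(\zeta,\rho)|_{0,I}\ls|H|_{18,I}.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:decay}.

{\bf Step 1.} Suppose $G=0$ and $F$ is supported in $I_0$. Let $(\zeta,\rho)$ be the solution from Lemma \ref{lem:vert}. Interpolation gives
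\begin{equation}\label{Lam2}
\Lambda_k\ls|F|_{k+1}+|\cc|_{k+2}|F|_1 .
\end{equation}
Let $n=s+3+4\mu$ and $j\ge2$. By \eqref{press}, \eqref{basic}, Lemma \ref{lem:decay} and \eqref{high},
\[
\|(\zeta,\rho)\|_{L^2(I_j\times\Omega)}^2\ls\int_{I_j}\cD\,dt\ls\cE(j-1)\ls\Lambda_{n+3}^2\,j^{1-n}.
\]
Interpolate on $I_j\times\Omega$ between $L^2$ and $H^n$. The weight of $L^2$ in the $H^{s+3}$ norm is $4\mu/n$, and $\frac{n-1}2\cdot\frac{4\mu}n\ge\mu$. Therefore
\[
|(\zeta,\rho)|_{s,I_j}\ls\|(\zeta,\rho)\|_{H^{s+3}(I_j\times\Omega)}\ls(1+|j|)^{-\mu}\Lambda_{s+4\mu+6}.
\]
For $|j|\le1$ the resulting bound follows from \eqref{high}, and for $j\le-2$ the solution vanishes on $I_j$.

{\bf Step 2.} Now let $H=(F,G)$ be supported in $I_0$. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Put $\bar G=\int_0^1G\,dy_3$, which has mean zero on $\T^2$, and define
\[
\zeta^G_\hh=\chi(y_3)\nabla_\hh\Delta_\hh^{-1}\bar G,\qquad\zeta_3^G=\int_0^{y_3}(G-\chi\bar G)\,dy_3' .
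\]
Then $\dv\zeta^G=G$ and $\zeta^G|_\Gamma=0$. The kernel of $\nabla_\hh\Delta_\hh^{-1}$ is integrable, so $|\zeta^G|_k\ls|G|_k$ and
\[
|\cL\zeta^G|_k\ls|G|_{k+3}+|\cc|_k|G|_3 .
\]
Apply Step 1 and \eqref{Lam2} to the force $F-\cL\zeta^G$, and add $\zeta^G$ to the solution. This gives a solution of \eqref{lin} that is bounded on $I_j$ by the term $i=0$ of \eqref{kernel}.

{\bf Step 3.} Decompose a general $H$ by a partition of unity in time, made of integer translates of one function supported in $I_0$. The constants above are invariant under time translation. So the sum of the corresponding solutions converges locally in every $C^s$ and satisfies \eqref{kernel}. The choice $\mu=2$ gives \eqref{tame}.

For \eqref{causal}, extend $H$ from $I$ to $\R$ by Seeley's operator \cite{Seeley}, which is bounded in every $C^s$ and preserves the condition on $G$. Solve on $\R$. By Lemma \ref{lem:decay}, the new solution coincides with the given one on $I$.
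\end{proof}

\section{Synthesis and Finalization}\label{sec:final}

\subsection{Bounded Solutions on the Whole Time Axis}
We regard \eqref{lag} as a problem on $Q$, with data $(X_\Gamma,f,m,J)$. The data are \emph{admissible} if the following conditions hold. The map $X_\Gamma(t)$ sends each plate into itself. The functions $m$ and $J$ depend only on $y_\hh$, and $\int_\Omega J=1$. Finally, the numbers
\[
a_s:=\big|X_\Gamma-Z_*|_\Gamma\big|_s+|f|_s+|m-m_*|_s+|J-J_*|_s+|\dot\sigma|_s
\]
are finite for all $s$. We seek the solution in the form
\[
X=Z_*+(1-y_3)(X_\Gamma-Z_*)|_{\Gamma_0}+y_3(X_\Gamma-Z_*)|_{\Gamma_1}+\eta,\qquad q=q_*+\varpi ,
\]
with $w=(\eta,\varpi)$ in the space
\[
\cW=\Big\{(\eta,\varpi)\in C_b^\infty(\bar Q):\ \eta|_\Gamma=0,\ \int_\Omega\varpi\,dy=0\Big\}.
\]
Let $\cF(w)=(\cF_1,\cF_2)$ denote the left sides of \eqref{lag1} and \eqref{lag2}.

Put $\ell=23$. We work in the ball $|w|_\ell\le\delta_1$ and assume $a_\ell\le\delta_1$, with $\delta_1$ small. Then $X(t)$ is $C^1$ close to $Z_*(t)$ and preserves the plates, so it is a diffeomorphism of $\bar\Omega$. In particular $\int_\Omega\cF_2\,dy=0$.

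The map $\cF$ involves at most three derivatives of $w$, and it vanishes when $w$ and all the terms in $a_s$ vanish. The product and composition inequalities give
\begin{gather}
|\cF(w)|_s\ls|w|_{s+3}+a_{s+3},\label{N1}\\
|\cF'(w)z|_0\ls|z|_3,\qquad|\cF(w+z)-\cF(w)-\cF'(w)z|_0\ls|z|_3^2,\label{N2}
\end{gather}
for $w$ and $w+z$ in the ball. Similarly, the coefficients of \eqref{defL} involve at most four derivatives of $w$ and of the data, and
\begin{equation}\label{coef}
|\cc-\cc_*|_2\ls|w|_6+a_6,\qquad|\cc|_s\ls1+|w|_{s+4}+a_{s+4}.
\end{equation}
So \eqref{small} holds if $\delta_1$ is small.

\begin{lemma}\label{lem:newton}
For each $w\in\cW$ in the ball there is $z\in\cW$ such that, for all $s$,
\begin{equation}\label{N3}
|z|_3\ls|\cF(w)|_\ell,\qquad|z|_s\ls|w|_{s+\ell}+a_{s+\ell},\qquad|\cF(w)+\cF'(w)z|_0\ls|\cF(w)|_\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{lin} with $F=-(\nabla X)^{\mathsf T}\cF_1(w)$ and $G=-\cF_2(w)$. Let $z=(\delta X,\delta q)$ be given by \eqref{good}, with the spatial mean subtracted from $\delta q$. By \eqref{tame} and \eqref{coef},
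\[
|\zeta|_s+|z|_s\ls|\cF(w)|_{s+18}+\big(|w|_{s+20}+a_{s+20}\big)|\cF(w)|_{18}.
\]
With \eqref{N1} this gives the first two inequalities. By Section \ref{sec:lin} and \eqref{deltadet},
\[
\cF(w)+\cF'(w)z=\big(0,\ \dv(J^{-1}\cF_2(w)\zeta)\big),
\]
which gives the third.
\end{proof}

We need smoothing operators $S_\theta:\cW\to\cW$, $\theta\ge1$, such that for $s\ge s'$,
\begin{equation}\label{smooth}
|S_\theta w|_s\ls\theta^{s-s'}|w|_{s'},\qquad|w-S_\theta w|_{s'}\ls\theta^{s'-s}|w|_s .
\end{equation}
To construct them, extend $w$ in $y_3$ by Seeley's operator. Convolve in $(t,y)$, at scale $\theta^{-1}$, with a Schwartz function whose Fourier transform equals one near the origin. Then restrict to $\bar Q$ and apply
\[
(\eta,\varpi)\mapsto\Big(\eta-(1-y_3)\eta|_{\Gamma_0}-y_3\eta|_{\Gamma_1},\ \varpi-\int_\Omega\varpi\,dy\Big).
\]
This last map is a projection onto $\cW$ and is bounded in every $|\cdot|_s$, so \eqref{smooth} holds.

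The iteration below is that of Saint Raymond \cite{SR}, with an approximate inverse as in Zehnder \cite{Zehnder}.

\begin{proposition}\label{prop:exist}
There is $\delta_2>0$ such that, for admissible data with $a_{12\ell}\le\delta_2$, the equation $\cF(w)=0$ has a solution $w\in\cW$. It satisfies $|w|_s\ls a_{3s+12\ell}$ for every $s$.
\end{proposition}

\begin{proof}
Let $\theta_n=2^{(5/4)^n}$ and $w_0=0$. As long as $w_n$ lies in the ball, let $z_n$ be given by Lemma \ref{lem:newton}, and put $w_{n+1}=w_n+S_{\theta_n}z_n$. Write $a=a_{12\ell}$.

{\bf Step 1.} By \eqref{smooth} and \eqref{N3},
\[
|w_{n+1}|_{s+\ell}+a_{s+\ell}\le C_s\theta_n^\ell\big(|w_n|_{s+\ell}+a_{s+\ell}\big).
\]
We have $\prod_{j<n}\theta_j\le\theta_n^4$ and $C_s^n\ls\theta_n^\ell$. With \eqref{N1} and \eqref{N3}, this gives for every $s$
\begin{equation}\label{growth}
|z_n|_s+|\cF(w_n)|_s\ls\theta_n^{5\ell}a_{s+\ell}.
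\end{equation}

{\bf Step 2.} We show by induction that $w_n$ lies in the ball and that
\begin{equation}\label{resid}
|\cF(w_n)|_0\le C_0\,a\,\theta_n^{-4\ell},
\end{equation}
for a large constant $C_0\ge1$. The case $n=0$ follows from \eqref{N1}. Assume the claim up to index $n$. Interpolate between \eqref{resid} and \eqref{growth} with $s=11\ell$:
\begin{equation}\label{zlow}
|z_n|_3\ls|\cF(w_n)|_\ell\ls C_0\,a\,\theta_n^{-40\ell/11+5\ell/11}\le C_0\,a\,\theta_n^{-3\ell}.
\end{equation}
The same bound holds for the earlier indices. Hence $|w_{n+1}|_\ell\ls C_0a\sum_j\theta_j^{-2\ell}$, and $w_{n+1}$ lies in the ball if $C_0a$ is small. By \eqref{N2}, \eqref{N3}, \eqref{smooth} and \eqref{growth},
\begin{align*}
|\cF(w_{n+1})|_0&\ls|\cF(w_n)+\cF'(w_n)z_n|_0+|z_n-S_{\theta_n}z_n|_3+|S_{\theta_n}z_n|_3^2\\
&\ls C_0^2a^2\theta_n^{-6\ell}+a\,\theta_n^{3-11\ell+5\ell}\ \ls\ (C_0^2a^2+a)\,\theta_{n+1}^{-4\ell}.
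\end{align*}
The implicit constant does not depend on $C_0$. Choosing first $C_0$ large and then $\delta_2$ small closes the induction.

{\bf Step 3.} For any $s$, \eqref{zlow} and \eqref{growth} give
\[
|S_{\theta_n}z_n|_s\ls|z_n|_0^{2/3}|z_n|_{3s}^{1/3}\ls\theta_n^{-\ell/3}a_{3s+12\ell}.
\]
So $w_n$ converges in every $C^s$ to some $w\in\cW$ with the stated bounds. By \eqref{resid}, $\cF(w)=0$.
\end{proof}

\subsection{Uniqueness and Loss of Memory}
A solution of \eqref{lag} in $C_b^\infty$, on $\R$ or on a half-line, will be called \emph{small} if $|w|_{2\ell}+a_{2\ell}\le\delta_3$ there. The constant $\delta_3\le\delta_1$ is fixed in the next proof. The solution of Proposition \ref{prop:exist} is small if $a_{18\ell}$ is small enough.

\begin{proposition}\label{prop:uniq}
Let $w$ be a small solution on $\R$.
\begin{enumerate}
\item[(a)] Let $\tilde w$ be a small solution on $I=(-\infty,T]$ or on $I=\R$, with the same data on $I$. Then $\tilde w=w$ on $I$.
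\item[(b)] Let $\tilde w$ be a small solution on $\R$ with the same $m,J,\sigma$, and with the same $X_\Gamma,f$ for $t\ge0$. Then $|\tilde w-w|_{s,I_j}=O(j^{-\mu})$ as $j\to\infty$, for all $s$ and $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z=\tilde w-w$. Define $(\zeta,\rho)$ from $z$ by \eqref{good} at the state $w$, and subtract from $\rho$ its spatial mean. Then $z$ is recovered from $(\zeta,\rho)$ as in Lemma \ref{lem:newton}. Let $H=(\cL\zeta+\nabla\rho,\dv\zeta)$, which is in $C_b^\infty$.

Since $\cF_2(w)=0$, the last term of \eqref{deltadet} vanishes. So $H$ is $\cF'(w)z$ with its first component multiplied by $(\nabla X)^{\mathsf T}$. On an interval $I'$ where the two sets of data agree, $\cF(w+z)=\cF(w)=0$, and $\cF'(w)z$ is a quadratic Taylor remainder. If $I'$ has length at least two, it follows that
\begin{equation}\label{quad}
|H|_{18,I'}\ls|z|_{21,I'}^2\ls|z|_{0,I'}|z|_{42,I'}\ls\delta_3|z|_{0,I'},\qquad|H|_{s,I'}\le C_s'|z|_{s+3,I'}^2 .
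\end{equation}
The constants $C_s'$ may depend on higher norms of the two solutions and of the data.

{\bf Step 1.} In case (a), \eqref{causal} or \eqref{tame}, together with \eqref{quad}, gives $|z|_{0,I}\ls\delta_3|z|_{0,I}$. Hence $z=0$ if $\delta_3$ is small.

{\bf Step 2.} In case (b), let $b_j=|z|_{0,I_j}$. For $j\ge1$, \eqref{kernel} with $s=0$ and $\mu=2$, and \eqref{quad}, give
\[
b_j\le\frac{C'}j+C\delta_3\sum_{i\ge1}\frac{b_i}{(1+|j-i|)^2}.
\]
For $L\ge1$ put $\omega_j=\min(j,L)^{1/2}$. Then $\omega_j\le(1+|j-i|)^{1/2}\omega_i$. The finite number $\beta_L=\sup_{j\ge1}\omega_jb_j$ therefore satisfies $\beta_L\le C'+C\delta_3\beta_L$, with constants independent of $L$. Taking $\delta_3$ small and letting $L\to\infty$, we get $b_j=O(j^{-1/2})$.

{\bf Step 3.} Suppose $b_j=O(j^{-\gamma})$ for some $\gamma>0$. Since $z\in C_b^\infty$, interpolation gives $|z|_{s,I_j}=O(j^{-3\gamma/4})$ for every $s$. By \eqref{quad}, $|H|_{s,I_i}=O(i^{-3\gamma/2})$ for $i\ge1$, while $|H|_{s,I_i}$ is bounded for $i\le0$. Estimate \eqref{kernel} with $\mu\ge3\gamma/2+2$ now gives $b_j=O(j^{-3\gamma/2})$. Repeating this step and interpolating once more proves (b).
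\end{proof}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
We may assume $\varepsilon>0$. Put $k=3s+18\ell+3$, $Z_0=Z_{B_0}$, $m=m_{B_0}$ and $J=J_{B_0}$.

{\bf Step 1. Construction of a past.} The pressure $p_j$ in \eqref{jets} solves a Neumann problem, and $(u_j,p_j)=(0,\delta_{j0}p_*)$ when $(u_0,B_0,f)=(0,B_*,0)$. By Schauder estimates, if $k_0$ is large enough in terms of $k$,
\[
\sum_{j\le k}\big(|u_j|_k+|p_j-\delta_{j0}p_*|_k\big)\ls\varepsilon .
\]
Let $\chi\in C_c^\infty(-1,1)$ equal one near $0$, and form the Borel series
\[
(\tilde u,\tilde p-p_*)=\sum_{j\ge0}\chi(\lambda_jt)\,\frac{t^j}{j!}\,(u_j,\ p_j-\delta_{j0}p_*).
\]
Take $\lambda_j=1$ for $j\le k$. For $j>k$ take $\lambda_j\ge1$ so large that the $j$th term has $C^{j-1}$ norm at most $2^{-j}\varepsilon$. Then $\tilde u$ is smooth, divergence-free, tangent to $\Gamma$ and zero for $|t|\ge1$. Moreover $|\tilde u|_k+|\tilde p-p_*|_k\ls\varepsilon$.

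Let $\tilde X_t=\tilde u(t,\tilde X)$ and $\tilde X(0)=Z_0$, so that $\det\nabla\tilde X=J$. Define $\tilde B$ by \eqref{back}, and put
\[
\tilde f=\tilde u_t+\tilde u\cdot\nabla\tilde u-\nu\Delta\tilde u+\nabla\tilde p-\tilde B\cdot\nabla\tilde B .
\]
The field $\tilde B$ solves the induction equation with velocity $\tilde u$, so $\p_t^j\tilde B(0)=B_j$. By \eqref{jets}, $\tilde f$ and $f$ have the same Taylor series at $t=0$. By compatibility, so do $\tilde u|_\Gamma$ and $v$. Hence so do $\tilde X|_\Gamma$ and $\Phi_t\circ Z_0|_\Gamma$.

{\bf Step 2. Existence.} Define data on the whole time axis by $(\tilde X|_\Gamma,\tilde f)$ for $t\le0$ and by $(\Phi_t\circ Z_0|_\Gamma,f)$ for $t\ge0$. They are smooth across $t=0$ and independent of time for $t\le-1$. They are admissible, and $a_{k-3}\ls\varepsilon$. For small $\varepsilon_0$, Proposition \ref{prop:exist} gives a small solution $w$ on $\R$ with $|w|_{s+2}\ls\varepsilon$.

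On $(-\infty,0]$ the pair $(\tilde X,\tilde p\circ\tilde X)$ is also a small solution with these data, once a function of $t$ is added to its pressure. By Proposition \ref{prop:uniq}(a), $X=\tilde X$ for $t\le0$. In particular $X(0)=Z_0$ and $X_t(0)=u_0\circ Z_0$. So \eqref{back} solves \eqref{mhd} for $t\ge0$.

All derivatives of $X$ are bounded and $\det\nabla X=J\gtrsim1$, so $(u,B)\in C_b^\infty$. Finally, $|X-Z_*|_{s+2}+|m-m_*|_{s+2}+|\dot\sigma|_{s+2}\ls\varepsilon$. This gives $|u|_s+|B-B_{\sigma(\cdot)}|_s\ls\varepsilon$.

{\bf Step 3. Uniqueness.} Let $(\bar u,\bar B)$ be the difference of two smooth solutions. Then $\bar u=0$ on $\Gamma$, and both velocities are tangent to $\Gamma$. The transport terms drop out of the energy identity, and so does
\[
\int_\Omega\big((B\cdot\nabla\bar B)\cdot\bar u+(B\cdot\nabla\bar u)\cdot\bar B\big)\,dx .
\]
Hence $\frac d{dt}\|(\bar u,\bar B)\|_0^2\le C\|(\bar u,\bar B)\|_0^2$ on every bounded time interval, and the solutions coincide.
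\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\sigma\equiv0$. Use the data $(\Phi_t\circ Z_{B_0}|_\Gamma,\,f,\,m_{B_0},\,J_{B_0})$ for all $t\in\R$. They are admissible, with $a_{k-3}\ls\varepsilon$ for the integer $k$ of the preceding proof. Let $w^\sharp$ be the small solution given by Proposition \ref{prop:exist}, with map $X^\sharp$, and define $(u^\sharp,B^\sharp)$ by \eqref{back}.

The map $\varphi=X^\sharp(0)\circ Z_{B_0}^{-1}$ preserves volume, equals the identity on $\Gamma$, and satisfies $\varphi_\#B_0=B^\sharp(0)$. The bound in (i) follows as before.

If the data are $T$-periodic, then $w^\sharp(\cdot+T)$ is a small solution with the same data. It equals $w^\sharp$ by Proposition \ref{prop:uniq}(a). This proves (ii).

For (iii), let the initial field be $B_0'=\psi_\#B_0$, where $\psi$ preserves volume and $\psi|_\Gamma=\id$. Then $Z_{B_0'}=\psi\circ Z_{B_0}$. So $B_0'$ and $B_0$ have the same $m$, the same $J$ and the same boundary values of $Z$. The preceding proof represents $(u,B)$ by a small solution on $\R$, whose data therefore agree with those of $w^\sharp$ for $t\ge0$. By Proposition \ref{prop:uniq}(b), $X-X^\sharp$ decays faster than any power of $t$ in every $C^r$. Both maps and their inverses have bounded derivatives of all orders, so \eqref{back} transfers this decay to $(u-u^\sharp,B-B^\sharp)$.
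\end{proof}

\begin{thebibliography}{99}

\bibitem{Alinhac} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, An energy principle for hydromagnetic stability problems, \emph{Proc. Roy. Soc. London Ser. A} 244 (1958), 17--40.

\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field, arXiv:2606.29160.

\bibitem{CMT} G. Ciampa, R. Montalto and S. Terracina, Large amplitude traveling waves for the non-resistive MHD system, arXiv:2401.17943.

\bibitem{DZ} W. Deng and P. Zhang, Large time behavior of solutions to 3-D MHD system with initial data near equilibrium, \emph{Arch. Ration. Mech. Anal.} 230 (2018), 1017--1102.

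\bibitem{FHWZ} Z. Feng, G. Hong, J. Wu and K. Zhao, Stability of vertically charged steady magnetic field in 3D incompressible magneto-micropolar fluids without magnetic and angular viscosity in a strip domain, arXiv preprint, July 2026.

\bibitem{FR} E. Frieman and M. Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Modern Phys.} 32 (1960), 898--902.

\bibitem{GT} Y. Guo and I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 459--531.

\bibitem{Hamilton} R. S. Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc.} 7 (1982), 65--222.

\bibitem{HBZ} Y.-M. Huang, A. Bhattacharjee and E. G. Zweibel, Effects of line-tying on magnetohydrodynamic instabilities and current sheet formation, arXiv:1003.5927.

\bibitem{JJ} F. Jiang and S. Jiang, On magnetic inhibition theory in non-resistive magnetohydrodynamic fluids, arXiv:1803.00307.

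\bibitem{KNPR} I. Kondrashuk, E. A. Notte-Cuello, M. Poblete-Cantellano and M. A. Rojas-Medar, Periodic solution and asymptotic stability for the magnetohydrodynamic equations with inhomogeneous boundary condition, arXiv:1508.01970.

\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, Global small solutions of 2-D incompressible MHD system, \emph{J. Differential Equations} 259 (2015), 5440--5485.

\bibitem{Parker} E. N. Parker, Topological dissipation and the small-scale fields in turbulent gases, \emph{Astrophys. J.} 174 (1972), 499--510.

\bibitem{PH} D. I. Pontin and G. Hornig, The Parker problem: existence of smooth force-free fields and coronal heating, \emph{Living Rev. Sol. Phys.} 17 (2020), article 5.

\bibitem{SR} X. Saint Raymond, A simple Nash--Moser implicit function theorem, \emph{Enseign. Math.} 35 (1989), 217--226.

\bibitem{Seeley} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

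\bibitem{TW} Z. Tan and Y. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, \emph{SIAM J. Math. Anal.} 50 (2018), 1432--1470.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\bibitem{vB1} A. A. van Ballegooijen, Electric currents in the solar corona and the existence of magnetostatic equilibrium, \emph{Astrophys. J.} 298 (1985), 421--430.

\bibitem{vB2} A. A. van Ballegooijen, Cascade of magnetic energy as a mechanism of coronal heating, \emph{Astrophys. J.} 311 (1986), 1001--1014.

\bibitem{Wang} Y. Wang, Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D, arXiv:1602.02554.

\bibitem{XZ} L. Xu and P. Zhang, Global small solutions to three-dimensional incompressible magnetohydrodynamical system, \emph{SIAM J. Math. Anal.} 47 (2015), 26--65.

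\bibitem{Zehnder} E. Zehnder, Generalized implicit function theorems with applications to some small divisor problems, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 91--140.

\bibitem{Zhao} Y. Zhao, Global well-posedness for 3D incompressible magneto-micropolar fluids without resistivity and spin viscosity in strip domains, arXiv:2605.21927.

\end{thebibliography}

\end{document}
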